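\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\U{\mathbb{U}}
\def\G{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\p{\mathfrak{p}}
\def\ov#1{\overline{#1}}
\def\Qtr{\Q^{\mathrm{tr}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Orbit collisions in polynomial semigroup dynamics]
{On orbit collisions in polynomial semigroup dynamics over cyclotomic and CM fields}
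\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semigroup generated by finitely many polynomials of the same degree over a number field $\K$. We prove that only finitely many points of the cyclotomic closure of $\K$ have an orbit tree in which two different levels meet, unless the semigroup contains a conjugate of a power map or of a signed Chebyshev polynomial. We also prove a finiteness theorem for the cyclotomic points at which $f^{(n)}/g^{(k)}$ is a root of unity for some $n\ne k$. These results address questions of Ostafe and Young. For polynomials of good reduction whose Julia sets do not lie in lines, finiteness persists in every finite extension of the field of totally real numbers. The points in question need not have small canonical height. The main new tools are transcendence statements for complex and $p$-adic Green functions.
\end{abstract}

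\maketitle

\section{Introduction and statements}

\subsection{Motivation}

Let $\K$ be a number field and $\K^c$ its cyclotomic closure. Dvornicich and Zannier~\cite[Theorem~2]{DZ} showed that a polynomial over $\K$ with infinitely many preperiodic points in $\K^c$ is conjugate to $X^d$ or $\pm T_d$. Building on~\cite{Chen,Ost}, Ostafe and Young~\cite{OY} took up the same question for the semigroup generated by $\cF=\{f_1,\ldots,f_s\}\subset\K[X]$. The orbit of a point $\alpha$ is now a tree, whose $n$-th level $\cF_n(\alpha)$ consists of the values at $\alpha$ of all $n$-fold compositions. The natural analogue of the set of preperiodic points is
$$
\ov\Pi(\cF)=\{\alpha\in\ov\Q \mid \cF_n(\alpha)\cap\cF_k(\alpha)\neq\emptyset \text{ for some } n\ne k\}.
$$

For non-special $\cF$, they proved finiteness in $\K^c$ when the two colliding vertices lie on one path of the tree. For $\ov\Pi(\cF)$ itself they obtained bounds for the house and the denominators, when the $f_i$ have a common degree $d\ge3$. In~\cite[Section~4]{OY} they ask the following.
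\begin{itemize}
\item[(A)] For which $f,g$ are there only finitely many $\alpha\in\K^c$ such that some quotient of iterates $f^{(n)}(\alpha)/g^{(k)}(\alpha)$ is a root of unity?
\item[(B)] Let $\Gamma\subset\K^*$ be a finitely generated group, and let $\K_\Gamma$ be generated over $\K$ by the roots of all orders of its elements. When is $\ov\Pi(\cF)\cap\K_\Gamma$ finite?
\end{itemize}
The case $\Gamma=\{1\}$ of~(B), where $\K_\Gamma=\K^c$, is already left open there.

The theory of a single map has advanced considerably since then. Ji, Xie and Zhang~\cite{JXZ} extended the theorem of Dvornicich and Zannier to affine varieties. After work of Looper~\cite{Loo}, Ferraguti and Pagano~\cite{FP} proved that a non-exceptional rational map has finitely many abelian points of small canonical height; see also~\cite{JSX}. These results concern invariant sets or points of small height, and $\ov\Pi(\cF)$ is of neither kind. For example, let $f$ and $g$ have the same degree and disjoint filled Julia sets. For large $n$, both canonical heights of the solutions of $f^{(n+1)}(\alpha)=g^{(n)}(\alpha)$ are bounded away from zero.

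In this paper we settle~(B) for $\Gamma=\{1\}$ and generators of equal degree, and the corresponding case $n\ne k$ of~(A). Under additional hypotheses we obtain finiteness in fields much larger than $\K^c$, which contain $\K_\Gamma$ for a class of groups $\Gamma$ of arbitrary rank. We do not solve~(B) for general $\Gamma$; see Section~\ref{sec:final}.

\subsection{Notation, conventions and definitions}

We write $\U$ for the group of roots of unity, so that $\K^c=\K(\U)$, and $\Qtr$ for the field of totally real numbers. The Chebyshev polynomials are normalised by $T_d(t+t^{-1})=t^d+t^{-d}$. A polynomial of degree $d\ge2$ is \emph{exceptional} if it is conjugate to $X^d$ or $\pm T_d$ by a linear polynomial over $\ov\Q$.

\emph{Throughout, the degrees $d_i\ge2$ of $f_1,\ldots,f_s\in\K[X]$ are powers of one integer.} This includes the case of equal degrees.

For a word $u=i_1\ldots i_n$ in the letters $1,\ldots,s$, put
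$$
|u|=n,\qquad f_u=f_{i_n}\circ\cdots\circ f_{i_1},\qquad d_u=\deg f_u,
$$
with $f_u=X$ for the empty word. A \emph{block} of a word is a string of consecutive letters in it. For a finite or infinite word $\omega$, let $\omega|n$ be its first $n$ letters and let $\omega^{(n)}$ be what remains after deleting them. Convergence of words is letter by letter.

\begin{definition}
A set $\cW$ of finite words is \emph{admissible} if it contains all blocks of its members and no $f_u$ with $u\in\cW$ is exceptional. Given $\cW$, an infinite word is \emph{admissible} if all its finite blocks lie in $\cW$.
\end{definition}

Tails and limits of admissible words are admissible. Our object of study is the set of \emph{collision points}
\begin{align*}
\cC_n(\cW)=\{\alpha\in\ov\Q\mid\ & f_u(\alpha)=\xi f_v(\alpha)\text{ for some }\xi\in\U\\
&\text{and } u,v\in\cW\text{ with } d_u>d_v,\ |u|\ge n\}.
\end{align*}

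Given an embedding of $\K$ in $\C$, the \emph{Julia set} $J_\omega$ of an infinite word $\omega$ is the boundary of the set of $z\in\C$ for which the sequence $f_{\omega|n}(z)$ is bounded. A \emph{real algebraic curve} is a set $\{z\in\C\mid P(z,\ov z)=0\}$ with $0\ne P\in\C[X,Y]$.

\subsection{Main results}

\begin{theorem}\label{thm:cyc}
If $\cW$ is admissible, then $\cC_n(\cW)\cap\K^c$ is finite for all sufficiently large $n$.
\end{theorem}

This gives an exact criterion in~(B) for the trivial group.

\begin{corollary}\label{cor:Pi}
Let $f_1,\ldots,f_s$ have the same degree $d\ge2$. Then $\ov\Pi(\cF)\cap\LL^c$ is finite for every number field $\LL\supseteq\K$ if and only if the semigroup generated by $\cF$ contains no exceptional polynomial.
\end{corollary}

\begin{remark}\label{rem:uni}
Let $f_i=X^d+c_i$ with all $c_i\ne0$. For $d=2$, assume also that no $c_i$ lies in $2\U$. Then the semigroup has no exceptional element. Indeed, $f_u=X^D+(D/d)c_{i_1}X^{D-d}+\cdots$ with $D=d_u$. On the other hand, a monic exceptional polynomial with no term in $X^{D-1}$ is either $X^D$ or $\lambda^DT_D(X/\lambda)=X^D-D\lambda^2X^{D-2}+\cdots$ with $\lambda\in\U$. Thus Corollary~\ref{cor:Pi} applies to $\{X^2+1,X^2-1\}$, a set which is special in the sense of~\cite{OY}.
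\end{remark}

For~(A) we obtain the following.

\begin{corollary}\label{cor:pair}
Let $f,g\in\K[X]$ be non-exceptional of the same degree $d\ge2$. Assume that no $f^{(n)}/g^{(k)}$ with $n,k\ge1$, $n\ne k$, is a power of a rational function of degree one over $\ov\Q$. Then the set
$$
\{\alpha\in\K^c\mid f^{(n)}(\alpha)/g^{(k)}(\alpha)\in\U\text{ for some } n,k\ge1,\ n\ne k\}
$$
is finite.
\end{corollary}

The assumption on the quotients cannot be dropped: if $\ell\in\K(X)$ has degree one, then $\ell^m$ maps infinitely many points of $\K^c$ into $\U$.

We say that $\cF$ has \emph{good reduction} if the coefficients of the $f_i$ are algebraic integers and their leading coefficients are units.

\begin{theorem}\label{thm:cm}
Let $\cF$ have good reduction and let $\cW$ be admissible. Assume that for each admissible infinite word $\omega$ there is an embedding of $\K$ for which $J_\omega$ is not contained in a line. Then $\cC_n(\cW)\cap\K\Qtr$ is finite for all sufficiently large $n$.
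\end{theorem}

The hypotheses are unaffected by enlarging $\K$, so the theorem covers every finite extension of $\Qtr$. This includes the compositum $\Qtr(\sqrt{-1})$ of all CM fields, and the maximal abelian extension of any totally real number field. Some condition on Julia sets is needed, since all preperiodic points of $X^2-3$ are totally real. For earlier results on totally real points of small canonical height for one map, see~\cite{BH,FM,Pot}.

\begin{corollary}\label{cor:Gamma}
Let $f_1,\ldots,f_s$ have the same degree, and assume that the hypotheses of Theorem~\ref{thm:cm} hold for the set $\cW$ of all words. Let $\Gamma\subset\K^*$ be a group whose elements have modulus one under every complex embedding. Then $\ov\Pi(\cF)\cap\K_\Gamma$ is finite. This applies in particular to $f_i=X^d+c_i$ with $d\ge3$ and arbitrary nonzero algebraic integers $c_i$.
\end{corollary}

We outline the argument. In the limit, a collision forces a relation $G_\omega=\theta G_\tau$, with $\theta<1$, between the Green functions of two infinite words. Where these functions are positive, the relation defines a real analytic curve in $\C$, and we prove that this curve is transcendental (Proposition~\ref{prop:trans}). Since complex conjugation is central in $\Gal(\Qtr(\sqrt{-1})/\Q)$, only a negligible proportion of the conjugates of our points can lie near it. At a finite place the same relation may hold on an open set. There we use instead the $p$-adic logarithm of the collision, together with Frobenius or inertia. We conclude that the Green functions vanish in the limit at every place, and only then do the methods for preperiodic points become available.

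\section{Preliminaries}

We fix an admissible set $\cW$. The letters $\omega$ and $\tau$ always denote admissible infinite words.

\subsection{Green functions and the size of collision points}

Fix a place of $\K$. There is a constant $C\ge0$, equal to zero for almost all places, such that
$\bigl|\log^+|f_i(z)|-d_i\log^+|z|\bigr|\le C$
for all $i$ and all $z$ in any valued field extension. Put $G_u=d_u^{-1}\log^+|f_u|$. By telescoping, the limit $G_\omega=\lim G_{\omega|n}$ exists, and
\begin{equation}\label{eq:green}
|G_v-G_u|\le C/d_u
\end{equation}
whenever the finite or infinite word $v$ begins with $u$. In particular $|G_v-\log^+|\cdot||\le C$. Moreover,
\begin{equation}\label{eq:fe}
G_{\omega^{(n)}}\circ f_{\omega|n}=d_{\omega|n}G_\omega.
\end{equation}

If $f_u(\alpha)=\xi f_v(\alpha)$ with $\xi\in\U$ and $d_u>d_v$, then $G_u(\alpha)=(d_v/d_u)G_v(\alpha)$ and $d_v/d_u\le1/2$. Hence
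\begin{equation}\label{eq:house}
\log^+|\alpha|\le3C.
\end{equation}
So collision points have bounded house and bounded denominators.

\begin{lemma}\label{lem:limit}
Let $\LL$ be a field such that $\cC_n(\cW)\cap\LL$ is infinite for every $n$. Then there are distinct $\alpha_j\in\LL$, collisions $f_{u_j}(\alpha_j)=\xi_jf_{v_j}(\alpha_j)$, words $\omega,\tau$ and a rational number $\theta\in[0,1/2]$ such that:
\begin{itemize}
\item[(i)] $u_j\to\omega$, and if $\theta>0$ then $v_j\to\tau$ and $d_{v_j}=\theta d_{u_j}$;
\item[(ii)] at each place, $G_\omega(\beta)-\theta G_\tau(\beta)\to0$ as $j\to\infty$, uniformly over the $\K$-conjugates $\beta$ of $\alpha_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose distinct $\alpha_j\in\cC_j(\cW)\cap\LL$. The ratios $d_{u_j}/d_{v_j}$ are integers, so along a subsequence they are constant or tend to infinity. In the second case put $\theta=0$ and $\tau=\omega$. A diagonal argument gives~(i), and~(ii) follows from~\eqref{eq:green} and~\eqref{eq:house}.
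\end{proof}

Let $\ell_i$ be the leading coefficient of $f_i$. If $i$ is the $(n+1)$-th letter of a finite or infinite word $u$, put $\rho_{u,n}=f_{u|n+1}/(\ell_if_{u|n}^{d_i})$. This is a polynomial in $1/f_{u|n}$ with constant term $1$, taken from a fixed finite list. With $W_u=f_u'/(d_uf_u)$ we have
\begin{equation}\label{eq:W}
W_{\omega|n+1}-W_{\omega|n}=\frac{\rho_{\omega,n}'}{d_{\omega|n+1}\,\rho_{\omega,n}}.
\end{equation}
Thus each coefficient of the expansion of $W_{\omega|n}$ at infinity is eventually constant, and we obtain a formal series $W_\omega=1/X+\cdots\in\K[[1/X]]$.

Over $\C$, the function $G_\omega$ is continuous and subharmonic. It is harmonic on $\{G_\omega>0\}$. This set is connected by the maximum principle, so $G_\omega$ is nowhere locally constant on it. The probability measure $\mu_\omega=\Delta G_\omega/2\pi$ has no atoms and has support $J_\omega$. Near infinity $G_\omega-\log|z|$ is bounded and harmonic, so $G_\omega=\log|\Phi_\omega|$ for a univalent function $\Phi_\omega$ with a simple pole at infinity. By uniform convergence, $\Phi_\omega'/\Phi_\omega=W_\omega$.

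\subsection{Roots of unity and equidistribution}

A sequence of points of a variety is \emph{generic} if every proper closed subset contains only finitely many of its terms. The following reduction is the starting point of~\cite{DZ}.

\begin{lemma}\label{lem:loxton}
Let $\alpha_j\in\K^c$ be distinct, with bounded house and bounded denominators. After passing to a subsequence and adjoining finitely many roots of unity to $\K$, we have $\alpha_j=S(\zeta_j)$. Here $(\zeta_j)$ is a generic sequence of torsion points of $\G_m^r$, $r\ge1$, and $S$ is a Laurent polynomial over $\K$ whose exponents generate $\Z^r$.
\end{lemma}

\begin{proof}
By~\cite[Theorem~L]{DZ}, the $\alpha_j$ are sums of boundedly many roots of unity, with coefficients in a fixed finite subset of $\K$. We may assume that the coefficients do not depend on $j$. Take a torsion coset of least dimension containing infinitely many of the resulting tuples of roots of unity, and parametrise it by a torus. By Laurent's theorem~\cite{Lau}, the Zariski closure of a set of torsion points is a finite union of torsion cosets. So the tuples in our coset form a generic sequence. Finally, take as variables a basis of the group generated by the monomials of $S$.
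\end{proof}

We also use Yuan's theorem~\cite[Theorem~3.1]{Yuan}, in the following form.

\begin{lemma}\label{lem:yuan}
Let an ample line bundle on $(\PP^1)^r$ over $\K$ carry a semipositive adelic metric whose height function is nonnegative. For a generic sequence with height tending to zero, the $\K$-conjugates equidistribute at every place towards the normalised curvature measure.
\end{lemma}

For the Weil height this measure is the Haar measure of the compact torus at an infinite place. At a finite place it is the Dirac mass at the Gauss norm.

\subsection{Growth of the number of terms}

Fuchs and Zannier~\cite[Theorem~2]{FZ} proved the following. Let $g$ be a complex polynomial and $q$ a Laurent polynomial which is not of the form $at^m+bt^{-m}+c$. If $g\circ q$ has $\ell\ge1$ nonconstant terms, then $\deg g\le2(2\ell-1)(\ell-1)$. The next lemma sharpens the use made of this result in~\cite{OY}.

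\begin{lemma}\label{lem:terms}
For every nonconstant $S\in\C[t,t^{-1}]$, the number of terms of $f_{\omega|n}\circ S$ is unbounded on every infinite set of integers $n$.
\end{lemma}

\begin{proof}
Otherwise, by the result just quoted, for every $k$ we have
$$
S_k:=f_{\omega|k}\circ S=a_kt^{m_k}+b_kt^{-m_k}+c_k,\qquad m_k=m_0d_{\omega|k}.
$$
For $k<l$, let $g_{kl}$ be the composition of the letters of $\omega$ in positions $k+1,\ldots,l$, and let $D$ be its degree.

Suppose that $a_0b_0\ne0$. Scaling $t$, we may assume $a_0=b_0$. Then every $S_k$ is invariant under $t\mapsto1/t$, so $S_k=L_k(t^{m_k}+t^{-m_k})$ with $L_k$ linear, and $g_{kl}\circ L_k=L_l\circ T_D$. For $l\ge2$, the set $\{L_l(\pm2)\}$ is the set of critical values of $g_{l-2,l}$, so there are finitely many possibilities for it. Hence $L_l(X)=L_k(\pm X)$ for some $k<l$, and $g_{kl}$ is conjugate to $\pm T_D$.

If $a_0b_0=0$, we may assume $b_0=0$. Then $S_k=L_k(t^{m_k})$ and $g_{kl}\circ L_k=L_l\circ X^D$. Now $L_l(0)$ is the only finite critical value of $g_{l-1,l}$. So $L_l(0)=L_k(0)$ for some $k<l$, and $g_{kl}$ is conjugate to $X^D$. Both cases contradict admissibility.
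\end{proof}

\subsection{Julia sets and analytic arcs}

For the iterates of one polynomial, the next lemma goes back to Fatou.

\begin{lemma}\label{lem:arc}
There is no univalent function $\varphi$ on a disc centred at $0$ such that $G_\omega(\varphi(z))$ is zero for $\re z=0$ and positive for $\re z>0$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ exists. By Schwarz reflection and a change of coordinate, we may assume $G_\omega(\varphi(z))=\re z$ for $\re z\ge0$. On the left half-disc, $G_\omega\circ\varphi$ is bounded and subharmonic, and it vanishes on the diameter. Comparing it with the harmonic measure of the semicircle, we get $G_\omega(\varphi(z))\le M|\re z|$ on a smaller disc, for some integer $M\ge1$.

Put $\varphi_n(z)=f_{\omega|n}(\varphi(z/d_{\omega|n}))$. By~\eqref{eq:fe}, on discs which exhaust $\C$,
$$
\log^+|\varphi_n(z)|\le M|\re z|+C,\qquad
G_{\omega^{(n)}}(\varphi_n(z))=\re z\quad(\re z\ge0).
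$$
By Montel's theorem, the sequence $(\omega^{(n)},\varphi_n)$ has a limit point $(\tau,\psi)$ with $\psi$ entire. For any such limit point, $\Phi_\tau(\psi(z))$ is a constant multiple of $e^z$ when $\re z$ is large. So $\psi$ is nonconstant and has period $2\pi i$. The growth estimate then gives $\psi(z)=S(e^z)$ for a Laurent polynomial $S$ with at most $2M+1$ terms.

Fix one limit point and let $k\ge1$, $D=d_{\tau|k}$. Along the chosen subsequence we eventually have $\varphi_{n+k}(Dz)=f_{\tau|k}(\varphi_n(z))$. Thus $(\tau^{(k)},f_{\tau|k}(\psi(z/D)))$ is also a limit point. Therefore $f_{\tau|k}\circ S$ has at most $2M+1$ terms for every $k$, contrary to Lemma~\ref{lem:terms}.
\end{proof}

By a \emph{Green function} on a Riemann surface $Y$ we mean a function $G_\omega\circ a$, with $a:Y\to\C$ holomorphic and nonconstant. Different Green functions may use different words and different embeddings of $\K$.

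\begin{lemma}\label{lem:boundary}
Let $U\subset Y$ be open, let $E$ be the boundary of its closure $\ov U$, and let $y\in E$. Let $g_1,\ldots,g_m$, $m\in\{1,2\}$, be Green functions which are positive on $U$ and vanish on $E$ near $y$. Suppose that $\sum c_ig_i=h$ on $U$ near $y$, where the $c_i$ are nonzero reals and $h$ is harmonic in a neighbourhood of $y$. Then $m=2$ and $h=0$ near $y$.
\end{lemma}

\begin{proof}
It suffices to prove that $h=0$. Suppose not. Every point of $E$ is a limit of points of $U$ and of points of $Y\setminus\ov U$, so $E$ has no isolated points. Near $y$, the function $h$ vanishes on $E$. Write $g_1=G_\omega\circ a$. Moving $y$ inside $E$, we may assume that $dh$ and $da$ are nonzero at $y$. Choose a small coordinate disc at $y$ in which $h=\re z$.

The two open half-discs do not meet $E$. So one of them, say $\Delta^+$, lies in $\ov U$, and the other is disjoint from $\ov U$. Hence the diameter lies in $E$, and $g_1$ vanishes on it. By continuity, $\sum c_ig_i=h\ne0$ throughout $\Delta^+$.

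Suppose that $g_1(z)=0$ for some $z\in\Delta^+$. Then $m=2$ and $g_2(z)>0$, so $g_1$ is harmonic near $z$. Being nonnegative, it vanishes near $z$, which is impossible because $z\in\ov U$. Thus $g_1>0$ on $\Delta^+$, contrary to Lemma~\ref{lem:arc}.
\end{proof}

\subsection{Green functions on algebraic curves}

Let $Y$ be a smooth irreducible affine curve over $\C$, with nonconstant regular functions $a,b$. The words $\omega$ and $\tau$ may be taken with different embeddings of $\K$. Let $m(n)$ be least with $d_{\tau|m(n)}\ge d_{\omega|n}$. By our convention on degrees, $d_{\omega|n}$ divides $d_{\tau|m(n)}$.

Let $Y_n$ be the normalisation of the closure in $\C^2$ of the image of $(f_{\omega|n}(a),f_{\tau|m(n)}(b))$, and let $a_n,b_n$ be its coordinate functions. For $n<l$ there is a finite map $\pi_{nl}:Y_n\to Y_l$ with
\begin{equation}\label{eq:tower}
a_l\circ\pi_{nl}=f_{\omega^{(n)}|l-n}\circ a_n.
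\end{equation}

\begin{lemma}\label{lem:tower}
If $\deg a_n$ is bounded, then $Y_n\cong\C$ for all large $n$.
\end{lemma}

\begin{proof}
By~\eqref{eq:tower}, $\deg\pi_{0l}\to\infty$. The Riemann--Hurwitz formula gives $\chi(Y_0)\le\deg\pi_{0l}\cdot\chi(Y_l)$ for the Euler characteristics. So for large $l$ we have $\chi(Y_l)\ge0$, and $Y_l$ is $\C$ or $\C^*$. If one $Y_n$ is $\C$, so are all later ones. Otherwise fix a large $n$. The maps $\pi_{nl}:\C^*\to\C^*$ are monomials, and $a_l$ is a Laurent polynomial with at most $\deg a_l+1$ terms. Then~\eqref{eq:tower} contradicts Lemma~\ref{lem:terms}.
\end{proof}

For iterates of fixed polynomials, relations of the following kind are studied in~\cite{BD,Ngu,Xie}.

\begin{lemma}\label{lem:two}
If $G_\omega(a)=\theta G_\tau(b)>0$ on a nonempty open subset of $Y$, then $\deg a=\theta\deg b$.
\end{lemma}

\begin{proof}
We may assume $Y=Y_0$. The identity holds on a component $U$ of the set where both Green functions are positive, and both vanish on $\partial U$. The function equal to $G_\omega(a)$ on $U$ and to zero elsewhere is subharmonic and nonconstant. As $Y$ is an affine curve, it is unbounded. Hence $U$ contains a punctured neighbourhood of a common pole of $a$ and $b$. The orders $e,e'$ of these poles satisfy $e=\theta e'$.

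Choose a local parameter $z$ there with $\Phi_\omega(a)=z^{-e}$. Then $\Phi_\tau(b)$ is a constant multiple of $z^{-e'}$. Let $D=d_{\omega|n}$. By~\eqref{eq:fe}, $\Phi_{\omega^{(n)}}(f_{\omega|n}(a))$ is a constant multiple of $z^{-eD}$. So $f_{\omega|n}(a)$ is locally a function of $z^D$, and in the same way so is $f_{\tau|m(n)}(b)$. Therefore $\deg\pi_{0n}\ge D$, which gives $\deg a_n\le\deg a$.

By Lemma~\ref{lem:tower}, some $Y_n$ has only one point at infinity. The polar divisors of $a$ and $b$ are both proportional to the pullback of this point. Their ratio is $e/e'=\theta$.
\end{proof}

We can now prove the main archimedean statement.

\begin{prop}\label{prop:trans}
For $0<\theta<1$, the set
$$
\cE=\{z\in\C\mid G_\omega(z)=\theta G_\tau(z)>0\}
$$
meets every real algebraic curve in at most countably many points.
\end{prop}

\begin{proof}
Otherwise an irreducible curve $Z\subset\C^2$ contains $(z,\ov z)$ for uncountably many $z\in\cE$. These accumulate at some $z_0\in\cE$. Let $Y$ be the normalisation of $Z$, with coordinate functions $a,b$. The curve $Z$ is stable under $(x,y)\mapsto(\ov y,\ov x)$, so $\deg a=\deg b>0$.

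Near $z_0$ write $G_\omega-\theta G_\tau=\re k$ with $k$ holomorphic. The holomorphic function $k(a)+\ov{k(\ov b)}$ has zeros accumulating at a point of $Y$ above $(z_0,\ov{z_0})$, so it vanishes near that point. Taking real parts gives
\begin{equation}\label{eq:four}
g_1+g_2=\theta(g_3+g_4),
\end{equation}
where
$$
g_1=G_\omega(a),\quad g_2=G_\omega(\ov b),\quad g_3=G_\tau(a),\quad g_4=G_\tau(\ov b).
$$
Here $g_2$ and $g_4$ are Green functions for the conjugate embedding of $\K$. The identity~\eqref{eq:four} holds on a component $U$ of the set where all $g_i$ are positive.

Both $g_1+g_2$ and $g_3+g_4$ are within $2C$ of $\log^+|a|+\log^+|b|$. Since $\theta<1$, the set $\ov U$ is compact. The maximum of $g_1$ on $\ov U$ is positive, so it is attained on the boundary $E$ of $\ov U$.

Choose $y\in E$ for which $I=\{i\mid g_i(y)=0\}$ has least cardinality. Then $I\ne\emptyset$ by the definition of $U$, and $\#I\ne4$ by the previous paragraph. Also $\#I\ne3$ by~\eqref{eq:four}. By continuity and minimality, the $g_i$ with $i\in I$ vanish on $E$ near $y$. The other $g_i$ are positive and harmonic near $y$.

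Lemma~\ref{lem:boundary} now shows that $\#I=2$ and that the remaining two terms of~\eqref{eq:four} cancel near $y$. As they are positive, this means $g_i=\theta g_j>0$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. Since $\deg a=\deg b$, Lemma~\ref{lem:two} gives $\theta=1$, a contradiction.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:cm}. For a related result on a single map, see~\cite{EvS}.

\begin{lemma}\label{lem:line}
If $J_\omega$ lies in a real algebraic curve, then $J_{\omega^{(n)}}$ lies in a line for all large $n$.
\end{lemma}

\begin{proof}
Put $J_n=J_{\omega^{(n)}}$, and let $Z_n$ be the Zariski closure of $\{(z,\ov z)\mid z\in J_n\}$. For $n<l$ write $F=f_{\omega^{(n)}|l-n}$, and let $\ov F$ be its complex conjugate. Then $F^{-1}(J_l)=J_n$, and $(F,\ov F)$ maps $Z_n$ onto $Z_l$. As $J_n$ has no isolated points, each component of $Z_n$ is a curve containing infinitely many points $(z,\ov z)$ with $z\in J_n$. Its two coordinate functions have the same positive degree.

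Each point $(z,\ov z)$ with $z\in J_l$, with finitely many exceptions, has at least $\deg F$ preimages in $Z_n$. So the same holds for a general point of every component of $Z_l$. It follows that the degree of the first projection on $Z_l$ is at most that on $Z_n$.

We may therefore apply Lemma~\ref{lem:tower} to each component of $Z_0$. For large $n<l$, its images are parametrised by polynomials which satisfy $F\circ a_n=a_l\circ\pi_{nl}$ and $\ov F\circ b_n=b_l\circ\pi_{nl}$. Since $\deg a_l=\deg b_l$, the logarithmic derivative of $F(a_n)/\ov F(b_n)$ vanishes at infinity to order at least $\deg\pi_{nl}$. Divide it by $\deg F$ and let $l\to\infty$. We find that $\Phi(a_n)/\ov\Phi(b_n)$ is constant, where $\Phi=\Phi_{\omega^{(n)}}$. Comparing polynomial parts, $a_n$ is a linear function of $b_n$.

Thus, for large $n$, the curve $Z_n$ is a finite union of complexified real lines. Their number is eventually constant, and from then on $(F,\ov F)$ matches the lines of $Z_n$ bijectively with those of $Z_l$. Fix such an $n$ and one of its real lines $L$. For $l>n$, choose $z_l\in J_l$ on the line matched with $L$ and on no other. Then $F^{-1}(z_l)\subset L$.

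Put $G=G_{\omega^{(n)}}$. The functions $(\deg F)^{-1}\log|F-z_l|$ are harmonic off $L$, are at most $G+o(1)$, and tend to $G$ wherever $G>0$. A subsequence converges on $\C\setminus L$ to a harmonic function $h$, and $G=\max\{h,0\}$ there. If $J_n\not\subset L$, then $h$ has a zero, and hence a zero at which $dh\ne0$. This contradicts Lemma~\ref{lem:arc}.
\end{proof}

\subsection{A $p$-adic differential form}\label{sec:padic}

Fix an embedding of $\ov\Q$ in $\C_p$ and a rational number $\theta\in(0,1)$. Let $\cR_r$ be the completion of $\C_p(t_1,\ldots,t_r)$ for the Gauss norm $\|\cdot\|$. The derivations $\partial=t_i\,\partial/\partial t_i$ do not increase this norm. A nonconstant Laurent polynomial $S$ over $\ov\Q$ is an element of the valued field $\cR_r$, and we write $G_\omega[S]$ for the value of $G_\omega$ at this element.

Call $S$ \emph{escaping} if $G_\omega[S]>0$ and $G_\tau[S]>0$. In this case~\eqref{eq:green} and~\eqref{eq:W} give
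\begin{equation}\label{eq:rate}
\|(W_{\omega|n+1}-W_{\omega|n})(S)\,\partial S\|\le\exp(-\delta d_{\omega|n})
\end{equation}
for some $\delta>0$ and all large $n$, and likewise for $\tau$. So we may define
$$
W[S]=\lim_{n\to\infty}\bigl(W_{\omega|n}(S)-\theta W_{\tau|n}(S)\bigr)\in\cR_r.
$$

\begin{lemma}\label{lem:nonconst}
If $r=1$ and $S$ is escaping, then $W[S]\,tS'(t)\notin\C_p$.
\end{lemma}

\begin{proof}
Suppose that $W[S]\,tS'=\lambda\in\C_p$. We first continue this identity to infinity, and then read it over $\C$.

Write $S=\sum s_it^i$. Replacing $t$ by $1/t$ if necessary, assume that $\max_{i\ne0}|s_i|$ is attained at a positive index. Let $\|\cdot\|_R$ be the Gauss norm of radius $R$. For a polynomial $F=\sum F_i(X-s_0)^i$ we have $\|F(S)\|_R=\max_i|F_i|\,\|S-s_0\|_R^i$, and this is at least $\|F(S)\|_1$ when $R\ge1$. So~\eqref{eq:rate} holds uniformly for all the norms $\|\cdot\|_R$ with $R\ge1$.

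Let $D_n=d_{\omega|n}$ and
$$
w_n=\bigl(W_{\omega|n}(S)-\theta W_{\tau|m(n)}(S)\bigr)tS'-\lambda.
$$
This rational function has degree at most $BD_n$, for some constant $B$. After decreasing $\delta$, we have $\|w_{n+1}-w_n\|_R\le e^{-\delta D_n}$ for all large $n$ and all $R\ge1$. Suppose that $\|w_n\|_R\to0$. Then $\|w_n\|_R\le e^{-\delta D_n}$ for large $n$. For $R'=Re^{\delta/2B}$ it follows that
$$
\|w_n\|_{R'}\le(R'/R)^{BD_n}\|w_n\|_R\le e^{-\delta D_n/2}\to0.
$$
Starting from $R=1$, we conclude that $\|w_n\|_R\to0$ for arbitrarily large $R$.

The zeros of all the $f_u$ lie in a fixed disc. So for large $R$ no $w_n$ has a pole in $R\le|t|<\infty$, and each coefficient of the expansion of $w_n$ at infinity tends to zero. This yields an identity of formal series over $\ov\Q$:
$$
(W_\omega-\theta W_\tau)(S)\,tS'=\lambda=(1-\theta)e>0,
$$
where $e$ is the order of the pole of $S$ at infinity.

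Now embed $\ov\Q$ in $\C$ and integrate. For some real $\lambda'$,
\begin{equation}\label{eq:three}
G_\omega(S(t))-\theta G_\tau(S(t))=\lambda\log|t|+\lambda'
\end{equation}
near infinity. Hence~\eqref{eq:three} holds on a component $U\subset\C^*$ of the set where both Green functions are positive. If $\ov U$ has a boundary point, choose one at which the fewest of the two functions vanish. Lemma~\ref{lem:boundary} then forces the right side of~\eqref{eq:three} to vanish on an open set, which is absurd. So $\ov U=\C^*$ and~\eqref{eq:three} holds everywhere. But its left side is at least $-2C$, while its right side tends to $-\infty$ as $t\to0$.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $S$ be escaping, with exponents generating $\Z^r$. Then the form $\Omega=W[S]\,dS$ is invariant under only finitely many translations $t\mapsto\varepsilon t$ with $\varepsilon\in\G_m^r$ of $p$-power order.
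\end{lemma}

\begin{proof}
If a rational function $M$ has norm one and nonconstant reduction, then $t\mapsto M$ defines an isometric embedding $\cR_1\to\cR_r$. Write $S=s_0+sM$ with $M$ of this kind, where $s_0$ is the constant term. Lemma~\ref{lem:nonconst}, applied to $s_0+st$, shows that $W[S]\ne0$.

Suppose that the translations in question form an infinite group $\Delta$, and let $T$ be the identity component of its Zariski closure. Invariance of $\Omega$ gives $dS(t)\wedge d(S(\varepsilon t))=0$ for $\varepsilon\in\Delta$, and hence for $\varepsilon\in T$. Decompose $S=\sum S_\chi$ into nonzero eigenfunctions for distinct characters $\chi$ of $T$. Then $dS\wedge dS_\chi=0$, so the $S_\chi$ generate a field of transcendence degree one.

The characters which occur generate the character group of $T$. Eigenfunctions with multiplicatively independent characters are algebraically independent, so $T\cong\G_m$. A $T$-invariant monomial in the $S_\chi^{\pm1}$ is constant: otherwise any $S_\chi$ with $\chi\ne1$ would be algebraic over the field it generates, and would have infinitely many conjugates. Choose a monomial $M$ in the $S_\chi^{\pm1}$ of weight one. Then $S=P(M)$ for a Laurent polynomial $P$ in one variable. Scale $M$ to have norm one. Its reduction has weight one, so it is nonconstant, and $P$ is escaping.

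We have $\Omega=w(M)\,dM/M$ with $w=W[P]\,tP'$. The infinite $p$-group $\Delta\cap T$ consists of all roots of unity of $p$-power order. So $w(\varepsilon t)=w(t)$ for all of them.

The element $w$ lies in the closure of $k(t)$ for some finite extension $k$ of $\Q_p$, and $w\notin k$ by Lemma~\ref{lem:nonconst}. Subtract from $w$ a nearest element of $k$ and rescale. This gives an invariant element $w_1$ of norm one with nonconstant reduction. Averaging over the $p^l$-th roots of unity is continuous and maps $k(t)$ into $k(t^{p^l})$. So $w_1$ lies in the closure of $k(t^{p^l})$. Its reduction is then a rational function of $t^{p^l}$ for every $l$, which is impossible.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:cyc}}

The sets $\cC_n(\cW)$ decrease with $n$. Suppose that they all have infinite intersection with $\K^c$, and take $\alpha_j,u_j,v_j,\omega,\tau,\theta$ as in Lemma~\ref{lem:limit}. By~\eqref{eq:house} we may write $\alpha_j=S(\zeta_j)$ as in Lemma~\ref{lem:loxton}. Fix $\mathbf{k}\in\Z^r$ having distinct scalar products with the exponents of $S$. Then $S(t_0z^{\mathbf k})$ is a nonconstant function of $z$ for every $t_0\in\G_m^r$.

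\medskip
\noindent\emph{Step 1: at each infinite place, $G_\omega\circ S=0$ on the compact torus.}

By Lemmas~\ref{lem:limit}(ii) and~\ref{lem:yuan}, we have $G_\omega\circ S=\theta G_\tau\circ S$ on the compact torus. Suppose that the common value is positive at $t_0$. Then $\theta>0$, and the points $S(t_0z^{\mathbf k})$ with $|z|=1$ and $z$ close to $1$ lie in $\cE$. They also lie in a real algebraic curve, because both they and their complex conjugates are Laurent polynomials in $z$. This contradicts Proposition~\ref{prop:trans}.

\medskip
\noindent\emph{Step 2: at each finite place $\p\mid p$, we have $G_\omega[S]=0$.}

This step is related to the $p$-adic Manin--Mumford theorems of~\cite{Ser}. It uses the operator $\log(A(t^p)/A(t)^p)$ familiar from the work of Dwork, and the alternative between Frobenius and inertia of~\cite{AD}.

By Lemma~\ref{lem:yuan} and a diagonal argument, we may replace the $\zeta_j$ by $\K$-conjugates so that
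\begin{equation}\label{eq:gauss}
|P(\zeta_j)|\to\|P\|\qquad\text{for every Laurent polynomial $P$ over $\C_p$.}
\end{equation}
Then Lemma~\ref{lem:limit}(ii) gives $G_\omega[S]=\theta G_\tau[S]$. Suppose that this is positive. Then $\theta>0$ and $S$ is escaping. Put $\Omega=W[S]\,dS$.

Let $\log_p:\C_p^*\to\C_p$ be the Iwasawa logarithm, a homomorphism which vanishes on $\U$. Choose $R>p^2$ such that $|z|>R$ implies
$$
|f_i(z)|>|z|^{3/2}\quad\text{and}\quad |f_i(z)/(\ell_iz^{d_i})-1|<|z|^{-1/2}
$$
for all $i$. Choose $n_0$ such that $A=f_{\omega|n_0}(S)$ and $B=f_{\tau|n_0}(S)$ have norm greater than $R$. If $u$ begins with $\omega|n_0$ and $|f_{\omega|n_0}(z)|>R$, then
\begin{equation}\label{eq:log}
\frac{\log_pf_u(z)}{d_u}=\kappa_u+\frac{\log_pf_{\omega|n_0}(z)}{d_{\omega|n_0}}
+\sum_{n=n_0}^{|u|-1}\frac{\log_p\rho_{u,n}(z)}{d_{u|n+1}},
\end{equation}
where $\kappa_u\in\K_\p$ does not depend on $z$. The $n$-th term of the sum has absolute value at most $d_{u|n+1}R^{-(3/2)^{n-n_0}/2}$, which tends to zero uniformly in $u$ and $z$.

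Let $\Lambda_\omega(z)$ be the right side of~\eqref{eq:log} for $u=\omega$, with the constant omitted. Define $\Lambda_\tau$ in the same way, and put $\Lambda=\Lambda_\omega-\theta\Lambda_\tau$. We take logarithms in the $j$-th collision and in its conjugates, and use Lemma~\ref{lem:limit}(i). This gives constants $\kappa_j\in\K_\p$ such that
\begin{equation}\label{eq:const}
\Lambda(S(\zeta))=\kappa_j+o(1)\qquad(j\to\infty),
\end{equation}
uniformly over the $\K$-conjugates $\zeta$ of $\zeta_j$ with $|A(\zeta)|,|B(\zeta)|>R$.

\smallskip
\noindent\emph{Claim.} Let $\psi(t)=\varepsilon t^m$, where $\varepsilon\in\G_m^r$ has $p$-power order and $m\ge1$ is a power of the norm of $\p$. If $\psi(\zeta_j)$ is a $\K$-conjugate of $\zeta_j$ for infinitely many $j$, then $\psi^*\Omega=m\Omega$.

\smallskip
Reduction modulo $\p$ shows that $A\circ\psi=\gamma A^m(1+A_1)$ with $\gamma\in\K_\p^*$ and $\|A_1\|<1$, and similarly for $B$. We expand the logarithms of $1+A_1$, of $1+B_1$ and of the functions $\rho$ in power series. Then
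$$
\Theta=\Lambda(S\circ\psi)-m\Lambda(S)
$$
becomes a series of rational functions which converges in $\cR_r$. Since $\psi$ preserves the Gauss norm, \eqref{eq:gauss} holds for $\psi(\zeta_j)$ as well. So the series also converges uniformly at the points $\zeta_j$ with $j$ large. Approximating it by partial sums, we obtain $|\Theta(\zeta_j)-\kappa|\to\|\Theta-\kappa\|$ for every $\kappa\in\C_p$.

By~\eqref{eq:const}, $\Theta(\zeta_j)=(1-m)\kappa_j+o(1)$ along the given indices. The numbers $(1-m)\kappa_j$ are therefore bounded in the locally compact field $\K_\p$, and they have a limit point $\kappa$. Thus $\Theta=\kappa$ in $\cR_r$. Differentiating term by term and using~\eqref{eq:W} proves the claim.

\smallskip
We now choose $\psi$. The group $\Gal(\K^c/\K)$ is an open subgroup of $\widehat\Z^*$, so it contains every $x\equiv1\pmod N$ for some $N$. Let $p^{e_j}$ be the $p$-part of the order of $\zeta_j$.

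Suppose first that $(e_j)$ has a bounded subsequence. Take a power $m>1$ of the norm of $\p$ which is $1$ modulo the prime-to-$p$ part of $N$. Let $x$ have component $1$ at $p$ and $m$ at all other primes. Then $\zeta_j^x=\varepsilon\zeta_j^m$, with the same $\varepsilon$ of $p$-power order for infinitely many $j$. By the claim, $\Omega=m^{-l}(\psi^{(l)})^*\Omega$ for all $l$. So $\Omega$ is invariant under all translations of order dividing $m^l$, contrary to Lemma~\ref{lem:inv}.

Suppose now that $e_j\to\infty$, and fix $l\ge1$. For large $j$, let $x$ have component $1+p^{e_j-l}$ at $p$ and $1$ at all other primes. Then $\zeta_j^x=\varepsilon\zeta_j$ with $\varepsilon$ of order exactly $p^l$, and one such $\varepsilon$ occurs infinitely often. By the claim with $m=1$, it leaves $\Omega$ invariant. As $l$ is arbitrary, this again contradicts Lemma~\ref{lem:inv}.

\medskip
\noindent\emph{Step 3: conclusion.}

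By Step~2 and~\eqref{eq:green}, there is an integer $D\ge1$ such that $Df_{\omega|n}(S)$ has algebraic integer coefficients for all $n$. By Step~1 and~\eqref{eq:green}, these Laurent polynomials are uniformly bounded on the compact torus, under every embedding of $\K$. Each nonzero coefficient has modulus at least one under some embedding. Parseval's identity therefore bounds the number of terms independently of $n$. Substituting $t=z^{\mathbf k}$, we contradict Lemma~\ref{lem:terms}. \qed

\subsection{Proofs of Corollaries~\ref{cor:Pi} and~\ref{cor:pair}}

If the semigroup has no exceptional element, then the set $\cW$ of all words is admissible. For each $n$, the set $\ov\Pi(\cF)\setminus\cC_n(\cW)$ consists of roots of finitely many nonzero polynomials $f_u-f_v$. So Theorem~\ref{thm:cyc} gives finiteness. Conversely, an exceptional polynomial has infinitely many periodic points in $\LL^c$ once the conjugacy is defined over $\LL$. If it belongs to the semigroup, these points lie in $\ov\Pi(\cF)$. This proves Corollary~\ref{cor:Pi}.

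For Corollary~\ref{cor:pair}, let $f_1=f$, $f_2=g$, and let $\cW$ consist of the words in which only one letter occurs. It is admissible, because iterates of a non-exceptional polynomial are non-exceptional. By Theorem~\ref{thm:cyc}, it remains to treat one fixed quotient $Q=f^{(n)}/g^{(k)}$ with $n\ne k$.

Suppose that $Q(\alpha_j)=\xi_j\in\U$ for distinct $\alpha_j\in\K^c$. By~\eqref{eq:house}, we may run the proof of Lemma~\ref{lem:loxton} with $\xi_j$ appended to the tuple of roots of unity. Restricting to a suitable one-parameter subgroup gives an identity $Q(S(z))=\xi z^m$, with $S$ nonconstant. Thus $Q$ has one zero and one pole on $\PP^1$, so it is a power of a function of degree one. This was excluded. \qed

\subsection{Proof of Theorem~\ref{thm:cm}}

We may assume that $\K/\Q$ is Galois. Suppose that the conclusion fails, and apply Lemma~\ref{lem:limit} to $\LL=\K\Qtr$. By good reduction we may take $C=0$ at all finite places. So the $\alpha_j$ are algebraic integers of bounded house, and their degrees tend to infinity.

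Fix an embedding $\LL\subset\C$. Complex conjugation commutes with $\Gal(\LL/\K)$, as one checks separately on $\K$ and on $\Qtr$. Hence
\begin{equation}\label{eq:anti}
\text{every $\K$-conjugate of $(\alpha_j,\ov{\alpha_j})$ has the form $(z,\ov z)$.}
\end{equation}
Let $\nu$ be a weak limit point of the uniform probability measures on the $\K$-conjugates of $\alpha_j$. It has no atoms, since otherwise the discriminants of some $\alpha_j$ would be nonzero integers of modulus less than one.

\medskip
\noindent\emph{Step 1: $G_\omega=0$ almost everywhere for $\nu$.}

By Lemma~\ref{lem:limit}(ii), we may assume $\theta>0$, and we must show that $\nu(\cE)=0$. The set $\cE$ is the zero set of a harmonic function on an open set, and it has no interior by Proposition~\ref{prop:trans}. So it is a countable union of points and of arcs $\gamma=\varphi([-1/4,1/4])$, with $\varphi$ holomorphic on the closed unit disc. Suppose that $\nu(\gamma)>0$ for one such arc. We construct an auxiliary polynomial, in the spirit of Bombieri and Pila~\cite{BP}.

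Let $N$ be large and $T=\lfloor N^{4/3}\rfloor$. There are at least $e^{N^3}$ polynomials $P(X,Y)$ of degree less than $N$ in each variable, with integer coefficients in $[0,e^N]$. The Taylor coefficients of $P(\varphi(z),\ov{\varphi(\ov z)})$ at $0$ are at most $e^{O(N)}$. The vectors of the first $T$ of them lie in $e^{O(T^2)}$ boxes of diameter $e^{-T}$. Since $T^2=o(N^3)$, two polynomials fall in the same box. Their difference $P\ne0$ satisfies
$$
|P(z,\ov z)|\le e^{O(N)-T}
$$
on $\gamma$, and hence on a neighbourhood of $\gamma$.

All conjugates of the algebraic integer $P(\alpha_j,\ov{\alpha_j})$ have modulus at most $e^{O(N)}$. By~\eqref{eq:anti}, for large $j$ in the subsequence defining $\nu$, a proportion at least $\nu(\gamma)/(2[\K:\Q])$ of them have modulus at most $e^{O(N)-T}$. If $N$ was fixed large enough, the norm has modulus less than one. So $P(\alpha_j,\ov{\alpha_j})=0$.

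Therefore $\nu$ is supported on the curve $P(z,\ov z)=0$. By Proposition~\ref{prop:trans}, this curve meets $\gamma$ in a countable set. As $\nu$ has no atoms, $\nu(\gamma)=0$, a contradiction.

\medskip
\noindent\emph{Step 2: conclusion.}

Let $h$ be the Weil height, and let $\widehat h_\omega=\lim h\circ f_{\omega|n}/d_{\omega|n}$ be Kawaguchi's canonical height~\cite{Kaw}. It is nonnegative. By~\eqref{eq:green}, it comes from a semipositive adelic metric with local potentials $G_\omega$. The finite places contribute nothing to $\widehat h_\omega(\alpha_j)$. Step~1 applies to every embedding and every limit point $\nu$, so $\widehat h_\omega(\alpha_j)\to0$.

Fix an embedding again. We argue as Zhang~\cite{Zha} does for abelian varieties. The points $(\alpha_j,\ov{\alpha_j})$ have height tending to zero for the product of this metric and its complex conjugate. If they were Zariski dense in $(\PP^1)^2$, a subsequence would be generic. By Lemma~\ref{lem:yuan}, its conjugates would equidistribute towards a product of two measures without atoms. This is incompatible with~\eqref{eq:anti}.

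So the points $(\alpha_j,\ov{\alpha_j})$ lie on a curve defined over $\K$, and all $\K$-conjugates of all $\alpha_j$ lie on one real algebraic curve. By Lemma~\ref{lem:yuan} on $\PP^1$, these conjugates equidistribute towards $\mu_\omega$. Hence that curve contains $J_\omega$.

By Lemma~\ref{lem:line}, for large $n$ the set $J_{\omega^{(n)}}$ lies in a line for each of the finitely many embeddings of $\K$. Since $\omega^{(n)}$ is admissible, this contradicts the hypothesis. \qed

\subsection{Proof of Corollary~\ref{cor:Gamma}}

Let $\gamma$ be a root of an element of $\Gamma$. All conjugates of $\gamma$ have modulus one, so $\gamma+\gamma^{-1}$ and $(\gamma-\gamma^{-1})/\sqrt{-1}$ are totally real. Thus $\K_\Gamma\subset\K(\sqrt{-1})\Qtr$. We apply Theorem~\ref{thm:cm}, and treat short words as in Corollary~\ref{cor:Pi}.

For $f_i=X^d+c_i$ with $d\ge3$, admissibility follows from Remark~\ref{rem:uni}. Each $J_\omega$ is infinite and invariant under a rotation of order $d$, so it does not lie in a line. \qed

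\section{Final comments and questions}\label{sec:final}

Question~(B) remains open for general $\Gamma$. For $\Gamma=\langle2\rangle$, complex conjugation has infinitely many conjugates in $\Gal(\Q_\Gamma/\Q)$, so~\eqref{eq:anti} fails. Our method says nothing in this case, even for one polynomial.

We have also not treated collisions between words of equal degree, that is, the case $n=k$ of~(A). Theorem~\ref{thm:cm} is false for them. To see this, let $f=(X-3i)^3+3i+1$ with $i=\sqrt{-1}$, and let $g$ be its complex conjugate. Both are conjugate to $X^3+1$. All zeros of $f^{(n)}$ satisfy $|z-3i|<2$, so $f^{(n)}/g^{(n)}$ is a Blaschke product of the upper half-plane. Hence $(f^{(n)}-g^{(n)})/i\in\Q[X]$ has $3^n-1$ distinct real roots and no others. This gives infinitely many totally real solutions of the equations $f^{(n)}(\alpha)=g^{(n)}(\alpha)$. We do not know how many of them are cyclotomic.

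\begin{problem}
For this pair $f,g$, are there only finitely many $\alpha\in\Q^c$ with $f^{(n)}(\alpha)=g^{(n)}(\alpha)$ for some $n\ge1$?
\end{problem}

Finally, when the degrees are multiplicatively independent, the ratio $d_v/d_u$ can approach $1$, and even the proof of the bound~\eqref{eq:house} breaks down. That case needs a different idea.

\end{document}
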